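# Late-time attractors in brane-worlds with ${\cal L}(R)$ induced gravity and a back-reacting bulk scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behavior of a DGP brane with an induced gravity term ${\cal L}(R)$ and a massless bulk scalar field, keeping the Weyl term and the full back-reaction. For a class of actions containing $R$, $R+\alpha R^2$ and $R^n$ with $1<n<2$, we prove that arbitrarily large spatially flat scalar data on the self-accelerating branch give a global five-dimensional solution whose brane tends to de Sitter space. The final Hubble rate is that of an empty bulk with the crossover scale $r_c$ replaced by $r_c/\sqrt{1+\kappa^2\sigma^2/12}$, where $\sigma$ is the asymptotic logarithmic slope of the data. We give the corresponding exact solutions, and show that the accelerating $R^n$ solutions previously proposed for $n<0$ and $n>2$ are unstable.

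## 1 Introduction

Supernova observations show that the expansion of the universe is accelerating [1]. The model of Dvali, Gabadadze and Porrati (DGP) [2] offers a gravitational explanation, since one of its branches accelerates without a cosmological constant [3]. Its brane curvature term has been generalized to a function ${\cal L}(R)$ [4]. For an empty bulk, Bouhmadi-López found the de Sitter solutions of this theory and the condition for their linear stability under homogeneous perturbations [5].

A scalar field in the bulk makes the problem harder, because the effective equations on the brane [6] no longer close. Ansari and Suresh [7], for the DGP model, and Heydari-Fard and Sepangi [8], for ${\cal L}(R)=R^n$, concluded that such a field leaves the late-time behavior unchanged. The argument of [8] sets the Weyl term to zero, takes the scalar energy density to be small and inserts a de Sitter scale factor. Later work on the DGP model solved the bulk equations in special cases, such as a field that depends only on the scale factor [9]. Without induced gravity, special solutions were found in [10, 11]. Langlois and Rodríguez-Martínez [11] listed generic bulk-brane solutions and their attractors as an open problem.

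In this paper we solve that problem for a massless field on the self-accelerating branch, with no ansatz beyond cosmological symmetry and no smallness assumption. The late-time Hubble rate obeys

$$2{\cal L}-R\frac{d{\cal L}}{dR}=\frac{12H}{r_c}\sqrt{1+\frac{\kappa^2\sigma^2}{12}},\qquad R=12H^2. \tag{1}$$

Thus the empty-bulk rate is recovered if and only if $\sigma=0$.

The linear reduction of the plane-symmetric equations that we use is classical [12, 10], and the Abel transform is borrowed from colliding plane waves [13]. The multiplier method goes back to Morawetz and, for moving boundaries, to Cooper and Strauss [14]. The new ingredients are a Lyapunov function for the brane and a bulk estimate that controls its growth for every value of $\sigma$.

## 2 Field equations with a bulk scalar field and ${\cal L}(R)$ brane action

We take the action of [8] with vanishing potential,

$${\cal S}=\int d^5X\sqrt{-{\cal G}}\left[\frac{{\cal R}}{2\kappa^2}-\frac12(\partial\phi)^2\right]+\int d^4x\sqrt{-g}\left[\frac{\mu^2}{2}{\cal L}(R)+S_m\right],$$

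together with the Gibbons–Hawking term and $Z_2$ symmetry. We write $2r_c=\kappa^2\mu^2$ and $F=d{\cal L}/dR$, and absorb any tension into ${\cal L}$. Brane matter enters through $\varrho=\rho_m/\mu^2$, a smooth non-increasing function of the scale factor that tends to zero. Dust and radiation are examples.

The bulk metric is

$$-\Omega^2du\,dv+s^{2/3}d\vec x^{\,2},\qquad 1\le u\le v,$$

with the brane at $u=v$. The bulk equations are

$$s_{uv}=0,\qquad (s\phi_u)_v+(s\phi_v)_u=0, \tag{2}$$

$$s_{vv}-\frac{2s_v^2}{3s}-s_v(\ln\Omega^2)_v=-\kappa^2s\phi_v^2\quad\text{and the same with }v\to u, \tag{3}$$

$$(\ln\Omega^2)_{uv}=\frac{2s_us_v}{3s^2}-\kappa^2\phi_u\phi_v. \tag{4}$$

As in [8], the normal derivative of $\phi$ vanishes on the brane, so $\phi_u=\phi_v$ there.

Data are given on the outgoing ray $u=1$, along which $s$ increases without bound. By (2) we may choose $v$ so that

$$s=v-y(u),\qquad y(1)=0,\qquad \beta\equiv dy/du.$$

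The free datum is a smooth function $\phi_0(v)=\phi(1,v)$. We assume only that

$$\frac{d\phi_0}{d\ln s^{1/3}}=3v\frac{d\phi_0}{dv}=\sigma+O(v^{-\delta}),\qquad \delta>\tfrac14. \tag{5}$$

The usual radiative fall-off, $\phi_0-\text{const}\sim s^{-1/2}$, has $\sigma=0$. A non-zero $\sigma$ describes a persistent incoming wave.

On the brane let $a=s^{1/3}$ and $N=\ln a$. A prime denotes $d/dN$ and a dot the proper time derivative. Let $K$ and $K_\tau$ be the derivatives of $\ln s^{1/3}$ and $\ln\Omega$ along the unit normal pointing into the bulk. Then

$$H=\frac{1-\beta}{3\Omega s},\qquad K=\frac{1+\beta}{3\Omega s},\qquad w\equiv\frac KH=\frac{1+\beta}{1-\beta},\qquad dN=\frac{1-\beta}{3s}\,dv. \tag{6}$$

The self-accelerating branch has $K>0$. The junction condition for the energy density is

$$3H^2(F+F')=\tfrac12(RF-{\cal L})+\varrho+\frac{3K}{r_c},\qquad R=12H^2+6HH'. \tag{7}$$

On the brane, the two equations (3) read

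$$\dot H\pm\dot K=(H\pm K)(\pm K\pm K_\tau-2H)-\tfrac16\kappa^2\dot\phi^2. \tag{8}$$

Their difference gives $\dot K=H(K_\tau-K)$. Together with (7) and energy conservation, this is the remaining junction condition. For $m=a^4(H^2-K^2)$ they also give

$$m'=-\frac{\kappa^2}{3}a^4H^2\phi'^2,\qquad\text{or}\qquad 2ww'+\Big(4+\frac{2H'}{H}\Big)(w^2-1)=\frac{\kappa^2}{3}\phi'^2. \tag{9}$$

In the notation of [8], $\rho_\phi=\dot\phi^2/4$ and the Weyl term is ${\cal E}_{00}=\kappa^2\rho_\phi-3m/a^4$.

Conversely, a solution of the scalar equation, its boundary condition, (7) and (9) determines a full solution. We fix $\Omega$ on the brane by (6) and extend it by the $v$-equation in (3). Equation (4) then follows from (2). By (8) and (9), the $u$-equation holds on the brane. By (2) and (4), the difference of its two sides is independent of $v$, so it holds everywhere.

It is useful to introduce a dual field $\psi$ by

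$$(\sqrt s\,\psi)_v=s\phi_v,\qquad (\sqrt s\,\psi)_u=-s\phi_u.$$

The scalar problem becomes

$$\psi_{uv}+\beta U\psi=0,\qquad U=\frac{3}{4s^2},\qquad \psi|_{u=v}=0,\qquad \phi'=3(1+w)\sqrt s\,\psi_v|_{u=v}. \tag{10}$$

There is also a closed equation for $\phi$ on the brane. Fix $X$ and put $\Lambda=\sqrt{(X-y)/(X-v)}$. By (2), the form $\Lambda\phi_v\,dv+\Lambda^{-1}\phi_u\,du$ is closed, and its $du$ component vanishes as $v\to X$. Integrating around the triangle $1\le u\le v\le X$ gives

$$\frac12\int_{{\rm brane},\ v<X}(\Lambda+\Lambda^{-1})\,d\phi=\int_1^X\sqrt{\frac{X}{X-v}}\;d\phi_0. \tag{11}$$

Equations (6), (7), (9) and (11) form an exact system on the brane, which replaces the assumption ${\cal E}_{00}=0$.

## 3 Cosmology of the model

Define

$${\cal W}(H)=\frac{r_c\,(2{\cal L}-RF)}{12H}\bigg|_{R=12H^2},\qquad w_*=\sqrt{1+\frac{\kappa^2\sigma^2}{12}},$$

so that (1) is ${\cal W}(H)=w_*$. For $\sigma\ne0$ we also set

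$$c^2=\frac{w_*-1}{w_*+1},\qquad \nu=1-c^2,\qquad \gamma=\frac{1+c^2}{2c},\qquad 0<c<1.$$

**Exact solutions.** Let $s=x-y$, $t=\sqrt{y/x}$ and $b=\kappa^2\sigma^2/9$, so that $b(\gamma^2-1)=4/3$. Consider the metric $-\hat\Omega^2dx\,dy+s^{2/3}d\vec x^{\,2}$ on $0<y\le c^2x$, with

$$\phi=\frac\sigma3\left[\ln s+\gamma\ln\frac{1+t}{1-t}\right],\qquad \hat\Omega^2=C\,\frac{s^{2b+2/3}}{(xy)^{b+4/3}}\left(\frac{1+t}{1-t}\right)^{2b\gamma}. \tag{12}$$

This is a bulk of the type familiar from colliding waves [15]. Differentiation gives $s\phi_x=\frac\sigma3(1-\gamma t)$ and $s\phi_y=\frac\sigma3(\gamma/t-1)$, and verifies (2)–(4).

Place the brane at $t=c$. There $\phi_x=c^2\phi_y$, which is the boundary condition, and $w=w_*$. Since $\hat\Omega$ is homogeneous of degree $-1$, equation (6) makes $H$ a constant, whose value is set by $C$. With $\varrho=0$, equation (7) reduces to (1).

Hence, for any ${\cal L}$, every root of (1) gives a de Sitter brane with a smooth bulk. On it

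$$\dot\phi=\sigma H,\qquad \rho_\phi=\tfrac14\sigma^2H^2,\qquad {\cal E}_{00}=2\kappa^2\rho_\phi.$$

The scalar energy density does not decay, and the Weyl term is of the same order. In the DGP model $H=w_*/r_c$, so every rate above $1/r_c$ occurs.

**General solutions.** We take $H,K>0$ initially and consider three cases.

- **(I)** ${\cal L}=R$, with $4r_c^2(H^2-K^2)<1<2r_cK$ initially. Without matter, the first inequality follows from the second.
- **(II)** ${\cal L}$ is smooth on $R>0$, with ${\cal L}_{RR}>0$, $F(0^+)=0$, $F(\infty)=\infty$ and $-\infty<{\cal L}(0^+)\le0$. Initially $R>0$. This includes $R^n$ with $1<n<2$.
- **(III)** ${\cal L}$ is smooth on the real line, with ${\cal L}_{RR}>0$, $F(\pm\infty)=\pm\infty$ and ${\cal L}(0)\le0$. Initially $K\ge H$. This includes $R+\alpha R^2$ with $\alpha>0$.

In (II) and (III) we require that ${\cal W}\to\infty$ as $H\to\infty$, and that the roots of (1) be isolated. The examples satisfy both conditions.

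**Theorem.** *In each case, every $\phi_0$ obeying (5) gives a unique smooth solution on the whole region $1\le u\le v$. The brane expands for infinite proper time, and*

$$H\to H_*,\qquad \frac KH\to w_*,\qquad \int_N^{N+1}(\phi'-\sigma)^2\,dN\to0,$$

*where $H_*>0$ is a root of (1).*

The proof has five steps. Constants $C$ may depend on the data but not on time.

*Step 1: local solutions.* In cases (II) and (III), equations (6), (7) and (9) are ordinary differential equations in $v$ for $(N,H,F,w)$, driven by $\psi_v(v,v)$. In case (I) we use $(N,m)$, with

$$2r_cK=1+\sqrt{1+4r_c^2\left(\frac\varrho3-\frac m{a^4}\right)},\qquad H^2=\frac{K}{r_c}+\frac\varrho3. \tag{13}$$

Since $m$ does not increase, the radicand stays bounded away from zero. Equation (10) is equivalent to

$$\psi(u,v)=\int_u^v\psi_v(u,\tilde v)\,d\tilde v,\qquad \psi_v(u,v)=\psi_v(1,v)-\int_1^u(\beta U\psi)(\tilde u,v)\,d\tilde u, \tag{14}$$

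where $s\ge1$. The combined system is of Volterra type, so Picard iteration gives a unique smooth local solution.

The system (14) is linear in $\psi$. The solution therefore continues as long as $H$, $w$ and, in (II) and (III), $F$ stay in compact subsets of their allowed ranges, with $H,w>0$. If they do so uniformly, (6) shows that $v$, $N$ and proper time tend to infinity together.

*Step 2: a Lyapunov function.* Let $R_H=12H^2$, $F_H=F(R_H)$ and

$$B=\tfrac12\left[{\cal L}(R_H)-{\cal L}(R)-F\,(R_H-R)\right],\qquad D=\frac{r_c}{2H}(R-R_H)(F-F_H).$$

Both are non-negative by convexity, and both vanish in case (I). Using $R-R_H=6HH'$, we find

$$B'=3HH'F'-2(R-R_H)(F-F_H).$$

Equation (7) can be written as

$$3H^2F'=B+3H^2F-\tfrac12{\cal L}(R_H)+\varrho+3wH/r_c.$$

Combining the two,

$$\frac{r_c}{3}\left(\frac{B+\varrho}{H}\right)'=(w-{\cal W})\frac{H'}{H}-D+\frac{r_c\varrho'}{3H}.$$

Now define

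$$E=\frac{r_c(B+\varrho)}{3H}+\int_1^H\frac{{\cal W}(\xi)-w_*}{\xi}\,d\xi+\int_{w_*}^w\frac{\xi(\xi-w_*)}{\xi^2-1}\,d\xi.$$

Eliminating $H'/H$ by (9) and using $\varrho'\le0$ gives

$$E'\le-D+(w-w_*)\left[\frac{\kappa^2\phi'^2}{6(w^2-1)}-2\right]. \tag{15}$$

For $w_*>1$ we use this only when $w>1$. For $w_*=1$ the factor $w-1$ is cancelled against $w^2-1$, and (15) holds for all $w>0$.

Convexity gives ${\cal W}\le CH$ for $H\le1$. The first integral in $E$ is therefore at least $-\ln H-C$ for small $H$, and it diverges to $+\infty$ at large $H$. The second is bounded below. It diverges as $w\to\infty$ and, when $w_*>1$, as $w\to1$. Thus an upper bound on $E$ confines $H$ to a compact subset of $(0,\infty)$ and bounds $w$ and $B$.

Since $\partial B/\partial F=(R-R_H)/2$, it also bounds $F$ from above, and from below in case (III). In case (II), $RF-{\cal L}\ge0$, so (7) gives $F'\ge-F+w/(r_cH)$. This keeps $F$ away from zero. An upper bound on $E$ and a positive lower bound on $w$ thus supply everything needed in Step 1.

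*Step 3: the phase $m\ge0$.* Here $w\le1$, and we claim that

$$w\ge w_0>0,\qquad \int\phi'^2\,dN\le C. \tag{16}$$

In case (I), equation (13) gives $w^2\ge\frac12$ and $H^2\ge1/(2r_c^2)$. In case (II), $(a^4H^2)'=a^4R/3>0$, so $w^2=1-m/(a^4H^2)$ does not decrease. In both cases the integral bound follows by integrating (9). In case (III) this phase has $m=0$, $w=1$ and $\phi'=0$.

Use $E$ with $w_*=1$, whatever the value of $\sigma$. By (15),

$$E'\le\kappa^2\phi'^2/6+2(1-w).$$

Hence $E\le C+2(1-w_0)N$, and so $H^{-1}\le Ce^{2(1-w_0)N}$. It follows that

$$1-w\le\frac{m}{a^4H^2}\le Ce^{-4w_0N}.$$

Inserting this back shows that $E$ and $\int D\,dN$ are bounded. The solution cannot break down in this phase.

If the phase lasts forever, then $\sigma=0$. Indeed, $|\beta|<1$ gives $\Lambda^{-1}\le\Lambda\le\sqrt{3X/(X-v)}$. Average (11) over $X_0\le X\le2X_0$. The averaged kernel on the left is bounded and $N\le\frac13\ln2v$. By (16) and the Cauchy–Schwarz inequality, the left side is $O(\sqrt{\ln X_0})$. By (5), the right side is $\frac\sigma3\ln X_0+O(1)$.

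*Step 4: the phase $m<0$.* Otherwise $m<0$ from some point $u=v=u_1$ onward, and then $w>1$ and $0<\beta<1$.

If $\sigma=0$, the Appendix shows that $\int\psi_v^2\,dv\le C$ along the brane. By (6) and (10), $\phi'^2dN/(1+w)=6\psi_v^2\,dv$. So (15) bounds $E$, $\int D\,dN$, $\int(w-1)\,dN$ and $\int\phi'^2dN$.

If $\sigma\neq0$, let $x=v+\text{const}$ and shift $y$ by the same constant, so that $y=c^2x$ at $u=v=u_1$. Put $t=\sqrt{y/x}$ as before. On the brane define

$$P=\frac3\sigma\sqrt s\,\psi_v,\qquad P_*=\frac\nu2,\qquad Q=(\beta-c^2)\left(\frac{P^2}{\beta}-\frac{P_*^2}{c^2}\right).$$

Then $\phi'=\sigma(1+w)P$, and (15) becomes

$$dE\le-D\,dN+\frac{2c^2}{3P_*^3}\,Q\,\frac{dv}{s}.$$

The Appendix proves that, for every brane motion with $0<\beta<1$,

$$\int_{u_1}^X\left[Q+\frac{\nu}{2c}\big(P-p_0(t)\big)^2+\frac\nu8(t-c)^2\right]\frac{dv}{s}+\frac13\Pi(t)\Big|_{v=X}\le C. \tag{17}$$

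Here $\Pi\ge0$ diverges at $t=0$ and $t=1$, and $p_0$ is locally Lipschitz with $p_0(c)=P_*$.

Adding the two inequalities bounds $E$ and confines $t$ to a compact subset of $(0,1)$. It also makes $D$, $(t-c)^2$ and $(P-P_*)^2$ integrable in $N$. The solution is therefore global in all cases.

*Step 5: convergence.* By (9), the derivative of $m/a^4$ is the sum of a bounded and an integrable function, so $m/a^4$ is uniformly continuous in $N$. The same holds for $H$, by (13) or because $H'$ is bounded, and hence for $w$. We use Barbalat's lemma: a uniformly continuous function with a convergent integral tends to zero.

For $\sigma=0$, the integrability of $|w-1|$ gives $w\to1$. For $\sigma\ne0$ we have

$$(t^2)'=\frac{3(1-t^2)(\beta-t^2)}{1-\beta},$$

which is bounded and uniformly continuous. The lemma gives first $t\to c$ and then $(t^2)'\to0$. So $\beta\to c^2$ and $w\to w_*$. The statement about $\phi'$ now follows from the integral bounds of Steps 3 and 4.

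In case (I), equation (7) gives $H\to w_*/r_c$. In the other cases $D$ is uniformly continuous, so $D\to0$. Hence $H'\to0$ and $F-F_H\to0$. By (7), $(F-F_H)'$ is uniformly continuous, so it also tends to zero, and $F'\to0$. Equation (7) then yields ${\cal W}(H)\to w_*$. Since the roots are isolated, $H$ converges to one of them. ∎

**The $R^n$ models.** For $R$ and $R+\alpha R^2$ the limit is $H_*=w_*/r_c$. For $R^n$ with $1\le n<2$ it is

$$H_*=\left[\frac{\sqrt{1+\kappa^2\sigma^2/12}}{(2-n)\,12^{n-1}r_c}\right]^{1/(2n-1)}.$$

The range $1<n<2$ was not considered in [8]. The accelerating solutions given there for $n<0$ and $n>2$ have a flat bulk and satisfy $|2-n|\,12^{n-1}r_cH^{2n-1}=1$, with $K={\rm sgn}(2-n)H$. Linearizing (7) at $\varrho=0$ and $K=\pm H$ gives

$$\delta\ddot H+3H\,\delta\dot H+M^2\delta H=0,\qquad M^2=\frac{2(2n-1)(2-n)}{n(n-1)}\,H^2.$$

This is the criterion of [5] evaluated for $R^n$. For $n<0$ and $n>2$ we have $M^2<0$, so these solutions are saddle points. The nearby trajectories are exact brane motions in a flat bulk with constant $\phi$. The instability therefore persists for any potential with $V=dV/d\phi=0$ at that value of $\phi$. Table 1 collects the results.

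| ${\cal L}(R)=R^n$ | Sign of $K$ | de Sitter solution |
|---|---|---|
| $n<0$ | $+$ | unstable for $\sigma=0$ |
| $0<n<1/2$ | $+$ | linearly stable in a flat bulk; not covered by the theorem |
| $1/2<n<1$ | $+$ | unstable for $\sigma=0$ |
| $1\le n<2$ | $+$ | global attractor for every $\sigma$ |
| $n=2$ | | none with $K=\pm H$ |
| $n>2$ | $-$ | unstable for $\sigma=0$ |

*Table 1: Late-time de Sitter solutions under homogeneous and isotropic evolution.*

These results concern the cosmological sector. The self-accelerating DGP vacuum has a ghost among its inhomogeneous perturbations [16], and its five-dimensional energy is unbounded below [17]. The theorem does not remove these problems, and we have not studied inhomogeneous perturbations of (12).

## 4 Conclusions

We have obtained the late-time limit of the full bulk-brane system for massless scalar data of any size, for a class of convex ${\cal L}(R)$ on the self-accelerating branch. The brane always approaches de Sitter space, and its rate depends on the scalar field only through $\sigma$. For $\sigma=0$ this proves the insensitivity to the bulk field that was argued for in [7, 8]. For $\sigma\neq0$ that conclusion fails, and the crossover scale is reduced by the factor $\sqrt{1+\kappa^2\sigma^2/12}$. The proof relies on a vanishing potential, and the corresponding problem for a general $V(\phi)$ remains open.

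## Appendix: the bulk estimates

We may assume $\frac14<\delta<\frac12$. On the strip $1\le u\le u_1$ we have $s\ge v/C$. Gronwall's inequality, applied to $\sup_v\sqrt v\,|\psi_v|$ in (14), gives $\psi=O(\sqrt v)$. Hence $\psi_v(u_1,v)-\psi_v(1,v)=O(v^{-3/2})$. By (5), on the ray $u=u_1$,

$$\psi=\frac\sigma3\sqrt v+O(v^{1/2-\delta}),\qquad \psi_v=\frac{\sigma}{6\sqrt v}+O(v^{-1/2-\delta}). \tag{18}$$

For $\sigma=0$, integrate the identity

$$(\psi_v^2)_u+(\beta U\psi^2)_v=-2\beta U\psi^2/s\le0$$

over $u_1\le u\le v\le X$. Since $\psi=0$ on the brane, $\int\psi_v^2\,dv$ along the brane is at most the same integral along $u=u_1$. The latter is finite by (18).

For $\sigma\ne0$, replace $\psi$ by $3\psi/\sigma$ and use the coordinates $x,y$ of Step 4. Then $\psi_{xy}+U\psi=0$, and on the brane

$$\psi=0,\qquad \psi_x=\frac{P}{\sqrt s},\qquad \psi_y=-\frac{P}{\beta\sqrt s},\qquad dy=\beta\,dx.$$

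The field (12) corresponds to $\psi_*=(x+y-2\gamma\sqrt{xy})/\sqrt s$, which vanishes at $t=c$. We use the abbreviations

$$z=|t-c|,\qquad S=c+t,\qquad j=1-ct.$$

**The current.** Let $A=1+\ell$, where

$$\ell=\frac{\nu+4z}{2t}\quad(t\le c),\qquad \ell=\ell_c\equiv\frac{\nu}{2c}\quad(t\ge c).$$

For a solution $f$ of $f_{xy}+Uf=0$, define

$$\omega[f]=(Af_x^2+c^2Uf^2)\,dx-(c^2f_y^2+AUf^2)\,dy.$$

Its curl, meaning $\partial_y$ of the $dx$ component minus $\partial_x$ of the $dy$ component, is

$$A_yf_x^2-\left[\frac{2(\nu+\ell)}{s}-A_x\right]Uf^2.$$

This is non-positive provided $\ell_t\le0$ and $-(1-t^2)\,t\ell_t\le4(\nu+\ell)$. For $t>c$ this is trivial. For $t<c$ it follows from $-t\ell_t=\ell+2$, $1-t^2\le\nu+2z$ and $\ell\ge2z$.

Next let $\eta=\hat\eta(t)/\sqrt s$, where

$$\hat\eta=\frac{\nu^2}{4c}+\frac{(2-c)(t-c)(1-ct)}{4t}.$$

The function $\hat\eta$ is a linear combination of $1$ and $t+1/t$, so $\eta$ solves $\eta_{xy}+U\eta=0$. For $c\le t<1$ it is increasing, and $0<\hat\eta\le\ell_c$. Define

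$$\Theta=\begin{cases}\omega[\psi-\psi_*],&t\le c,\\[2pt] \omega[\psi]-2(\eta\psi_x\,dx+\eta_y\psi\,dy)-d\big(\sqrt{\nu/x}\;\psi\big)+\dfrac{\ell_c\nu}{4x}\,dx,&t\ge c.\end{cases}$$

The extra terms in the second line are closed, so $\Theta$ has non-positive curl on both sides of $t=c$.

On the line $t=c$ put $\theta=\psi_{*x}=\frac12\sqrt{\nu/x}$. There $\psi_{*y}=-\theta/c^2$, $\eta=\ell_c\theta$ and $2c^2\eta_y=\theta/x$. Both expressions for $\Theta$ therefore restrict to

$$\omega[\psi]-2\theta\,d\psi-2\ell_c\theta\psi_x\,dx+\ell_c\theta^2dx.$$

Stokes' theorem thus has no interface term. The integral of $\Theta$ along the brane is at most its integral along the ray $u=u_1$ plus its integral along the ingoing ray $v=X$ up to the brane.

We show below that, along the brane,

$$Q\,\frac{dx}{s}=\Theta+\left[-\ell\,(P-p_0)^2+G(t)+\Gamma(t)(\beta-t^2)\right]\frac{dx}{s},\qquad G\le-\frac{\nu z^2}{8}. \tag{19}$$

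**The region $t<c$.** Put

$$g=\frac{\psi_*}{\sqrt s},\qquad p=\sqrt s\,\psi_{*x}=1-\gamma t-\frac g2,\qquad q=-c^2\sqrt s\,\psi_{*y}=c^2\left(\frac\gamma t-1-\frac g2\right).$$

On the brane,

$$\Theta=\left[A(P-p)^2-\frac{c^2P^2}{\beta}+2Pq-\frac{\beta q^2}{c^2}+\frac34g^2(c^2-A\beta)\right]\frac{dx}{s}.$$

Completing the square in $P$ gives the identity in (19), with

$$p_0=p-\frac{q-p}{\ell},\qquad \Gamma=\frac{q^2-P_*^2}{c^2}+\frac34Ag^2,$$

$$G=\left(1+\frac1\ell\right)(q-p)^2+\left(\frac{t^2}{c^2}-1\right)(q^2-P_*^2)+\frac34g^2(At^2-c^2).$$

To bound $G$, let

$$k=\frac{j}{1-t^2},\qquad Y=1+c^2-ctk,\qquad Z=(1+c^2)z+\nu tk.$$

Then $0<k\le1$, $j=\nu+cz$, $Y\ge1+cz$ and $Z=zY+tkj$. Also

$$g=\frac{zk}{c},\qquad q=P_*+\frac{zY}{2t},\qquad q-p=\frac{zZ}{2ct}.$$

Substituting,

$$\frac{4c^2t^2G}{z^2}=(Z^2-SzY^2)-2t\nu SY+\frac{Z^2}{\ell}+3t^2k^2(\ell t^2-zS).$$

Using $S=z+2t$, and the Cauchy–Schwarz inequality in the second line,

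$$\begin{aligned}
Z^2-SzY^2&\le t\,(-2zY^2+2zYj+tj^2),\\
Z^2/\ell&\le2t\,(\nu t^2+z),\\
3t^2k^2(\ell t^2-zS)&=3t^2k^2\left(\tfrac12\nu t-z^2\right)\le\tfrac32\nu t^3.
\end{aligned}$$

Therefore

$$\frac{4c^2tG}{z^2}\le\nu t\left[\nu+2cz+\tfrac72t-4Y\right]+z\left[2+tc^2z-2Y(Y-cz)\right].$$

The first bracket is at most $-3-c^2+\frac72c\le-\frac12$. The second is at most $tc^2z-2cz\le0$. Hence $G\le-\nu z^2/(8c^2)$, which proves (19) in this region. We also note that $\Gamma\ge z^2/(4c^2t^2)$.

**The region $t>c$.** On the brane,

$$\Theta=\left[AP^2-\frac{c^2P^2}{\beta}-2\hat\eta P+\frac{\ell_c\nu(1-t^2)}{4}\right]\frac{dx}{s}.$$

This gives the identity in (19) with $p_0=\hat\eta/\ell_c$, $\Gamma=-\ell_c^2$ and

$$G=\frac{\hat\eta^2}{\ell_c}-\frac{\ell_c\nu(1-t^2)}{4}-\ell_c^2(t^2-c^2)=\nu(2-c)z^2\left[-\frac{1}{4ct}-\frac{\nu}{8c^2}+\frac{c(2-c)j^2}{8\nu^2t^2}\right].$$

Since $j\le\nu$, $c(2-c)\le1$ and $t>c$, the last term in the bracket is at most $1/(8ct)$. So $G\le-\nu z^2/8$ here as well. Both formulas for $p_0$ give $p_0(c)=P_*$.

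**The boundary terms.** Along the brane, $(\beta-t^2)\,dx/s=d(t^2)/(1-t^2)$. The $\Gamma$ term in (19) is therefore $-d\Pi$, where

$$\Pi(t)=-\int_c^t\frac{2\xi\,\Gamma(\xi)}{1-\xi^2}\,d\xi.$$

For $t<c$, the lower bound on $\Gamma$ shows that $\Pi\ge0$ and that $\Pi\to\infty$ as $t\to0$. For $t>c$ we have $\Pi=\ell_c^2\ln[\nu/(1-t^2)]$.

The ray $u=u_1$ lies in $t\le c$, and on it $A=O(\sqrt x)$. By (18), $\Theta=O(x^{-1/2-2\delta})\,dx$ there, which is integrable because $\delta>\frac14$.

On the ingoing ray, the part with $t\le c$ contributes a non-positive amount. On the part with $t>c$, if there is one, put $I=\int\psi_y^2\,dy$. This part has length at most $\nu x$, and $\psi$ vanishes at its upper end. The exact term in $\Theta$ therefore contributes at most $\nu\sqrt I$, and $\nu\sqrt I-c^2I\le C$. The remaining terms obey

$$-AU\psi^2-2\eta_y\psi\le\frac{\eta_y^2}{U}\le\frac{2\ell_c^2}{3s}+\frac{Cs}{x^2},$$

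because $\eta_y=\hat\eta/(2s^{3/2})+\hat\eta_t/(2tx\sqrt s)$. Their integral is at most $\frac23\Pi+C$.

Thus $\int_{\rm brane}\Theta\le\frac23\Pi+C$. Integrating (19) and using $\ell\ge\ell_c$ proves (17). ∎
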